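# Confounding in spatial and spatio-temporal areal models with small counts: when Gaussian accuracy can be attained

Claude

*Autonomous unpublished manuscript*

## Abstract

Ecological regression is mostly applied to counts of rare events. However, the limits on separating a covariate effect from a spatial confounder have been established for Gaussian responses or for large counts. In this work we determine when the Gaussian answer remains correct. The confounder may depend on the covariates in any way, subject to bounds on its size and roughness. We prove that arbitrarily sparse Poisson counts give confidence intervals as short as those of the Gaussian working model, up to constants and uniformly over designs and copies of the map, if and only if the measure of roughness obeys a product rule. The intrinsic conditional autoregression obeys this rule on every map. Space-time interactions with unrestricted main effects do not. For the four usual types of interaction we construct a convex estimator that still attains Gaussian accuracy when expected counts are bounded away from zero. For two of the types, a factor of at most order $(\log T)^{1/2}$ is lost, where $T$ is the number of periods. All bounds hold in finite samples.

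## 1 Introduction

Areal models borrow strength across space and time because the events under study are rare. When covariates are added, the latent spatial effect competes with them, a difficulty noted by Clayton et al. (1993) and analysed by Reich et al. (2006) and Hodges and Reich (2010). Adin et al. (2023) take this problem to spatio-temporal Poisson models. They propose restricted regression and orthogonality constraints, both of which return fixed effects close to those of the model without random effects. Gilbert et al. (2025) show, in the linear case, that such estimates keep the bias caused by an unmeasured confounder. The underlying question therefore remains: how accurately can a covariate effect be recovered from confounded counts, and by what method?

Much is known for Gaussian responses. Paciorek (2010) explains the role of spatial scale, Dupont et al. (2022) and Gilbert et al. (2025) prove consistency of particular estimators, and Datta and Stein (2025) characterize consistent estimability between Gaussian fields. Huang (2026) adds minimax rates in a spectral model. When the confounder is fixed and its roughness is bounded, optimal intervals follow from Donoho (1994); see also Armstrong and Kolesár (2018).

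For counts, the custom is to linearize the model with working weights and then reason as in the Gaussian case. This step is unreliable when counts are small (Breslow and Lin, 1995). Huang (2026) extends consistency to Poisson data, but requires the expected count per unit to grow. Pan (2026) studies partial identification in additive risk models. General bias corrections need many observations per parameter (Lin et al., 2024; Chang and Kuchibhotla, 2026), whereas a map may have more latent effects than events. One or two sets of fixed effects can be eliminated exactly from a Poisson model (Hausman et al., 1984; Jochmans, 2017), but those results do not concern a confounder that is merely smooth. We know of no earlier determination of the optimal accuracy for small counts on a general map.

This paper gives two results. The first characterizes the latent structures for which Gaussian accuracy is attainable at every level of the counts. The second covers the space-time interactions used by Adin et al. (2023), which fall outside that characterization, and supplies an explicit estimator.

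Section 2 states the models and the Gaussian benchmark. Section 3 presents the two theorems, Section 4 works out three examples, and Section 5 discusses the consequences and what is left open. Proofs are in the Appendix.

## 2 Confounding in areal models for counts

### 2.1 Confounding in spatial models

Let $O_1,\dots,O_n$ be independent counts with known expected values $e_i>0$ under unit risk, and suppose that

$$O_i\sim \mathrm{Pois}(e_ir_i),\qquad \log r=X\beta+u. \tag{1}$$

Here $X$ is a fixed $n\times p$ matrix of full column rank, and $u$ is an unmeasured confounder that includes the intercept. Products and functions of vectors are taken entry by entry. We write $|y|_\infty=\max_i|y_i|$, $|y|_e^2=\sum_ie_iy_i^2$, and $|b|_H^2=b'Hb$ for a positive semidefinite matrix $H$.

Without some restriction on $u$, the effect $\beta$ is not identified. A *measure of roughness* is a seminorm $\rho$ on $\mathbb R^n$ with $\rho(\mathbf 1)=0$. For given $M\ge1$ and $R>0$, the parameter set is

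$$\Theta=\{(\beta,u):\ \beta\in\mathcal B,\ |u|_\infty\le M,\ \rho(u)\le R\},\qquad \mathcal B=\{b:|Xb|_\infty\le M\}.$$

Nothing else is assumed about the relation between $u$ and $X$. Fix $\alpha\le1/8$. Among all intervals for $a'\beta$ with coverage at least $1-\alpha$ throughout $\Theta$, let $\ell(a)$ be the infimum of the maximal expected length.

The *Gaussian working model* observes $X\beta+u$ with independent normal errors of variances $1/e_i$. Its accuracy is described by the norm and dual norm

$$\nu(b)=|Xb|_\infty+\min_u\big\{|u|_\infty+\rho(u)/R+|Xb-u|_e\big\},\qquad \omega(a)=\max_{\nu(b)\le1}a'b. \tag{2}$$

Thus $\nu(b)$ is small when a confounder can imitate the effect $b$ up to sampling noise. Donoho (1994) shows that the optimal length in the working model is within factors depending on $\alpha$ of $\sup\{a'b:(b,u)\in\Theta,\ |Xb+u|_e\le1\}$. This supremum lies between $\omega(a)$ and $(2M+2)\omega(a)$, so we call $\omega(a)$ the *Gaussian accuracy*. A standard two-point argument shows that counts cannot improve on it.

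**Proposition 1.** *For every $\rho$, $\ell(a)\ge\omega(a)/8$. The bound holds already for the expected length at $(\beta,u)=(0,0)$.*

The main example is the intrinsic conditional autoregression (ICAR), $\rho(u)^2=u'Qu$. Here $Q$ is a graph Laplacian, so that $u'Qu=\sum_{i<j}a_{ij}(u_i-u_j)^2$ with $a_{ij}\ge0$. With $W=\mathrm{diag}(e_i)$, the information for $\beta$ in the working model is

$$\mathcal I=X'\{W-W(W+Q/R^2)^{-1}W\}X,\qquad |b|_{\mathcal I}^2=\min_u\{(Xb-u)'W(Xb-u)+u'Qu/R^2\}. \tag{3}$$

The minimizer is $(W+Q/R^2)^{-1}WXb$. The matrix $W+Q/R^2$ is strictly diagonally dominant with nonpositive off-diagonal entries, so its inverse is nonnegative. As $Q\mathbf 1=0$, the minimizer consists of weighted averages of the entries of $Xb$. Hence

$$|b|_{\mathcal I}+|Xb|_\infty\le\nu(b)\le2\big(|b|_{\mathcal I}+|Xb|_\infty\big). \tag{4}$$

For a single covariate scaled to have $|x|_\infty=1$, the Gaussian accuracy is therefore of order $\min(1,\mathcal I^{-1/2})$.

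### 2.2 Confounding in spatio-temporal models

Now let the cells be pairs $(i,t)$ of $S$ areas and $T\ge2$ periods, and write $u_{it}=\xi_i+\gamma_t+\delta_{it}$. We place no smoothness assumption on the main effects $\xi$ and $\gamma$. Let $Q_\xi$ be the Laplacian of the map, $Q_\gamma$ the structure matrix of a first-order random walk, and $\Pi_k=I_k-\mathbf 1\mathbf 1'/k$, which is a Laplacian of the complete graph. Minimizing the quadratic form of $\delta$ over the main effects gives

$$\rho(u)^2=u'Qu,\qquad Q=L_\gamma\otimes L_\xi,$$

where the two Laplacians depend on the type of interaction (Knorr-Held, 2000):

| | Type I | Type II | Type III | Type IV |
|---|---|---|---|---|
| $L_\gamma$ | $\Pi_T$ | $Q_\gamma$ | $\Pi_T$ | $Q_\gamma$ |
| $L_\xi$ | $\Pi_S$ | $\Pi_S$ | $Q_\xi$ | $Q_\xi$ |

Type IV is the one used by Adin et al. (2023). For these models we assume that there are weights $w_i$ with

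$$0<m\le w_i\le e_{it}\le\kappa w_i. \tag{5}$$

Areas may thus differ arbitrarily in size, while each changes by a bounded factor over time. Define $\mathcal I$ by (3) with $W=I_T\otimes D$ and $D=\mathrm{diag}(w_i)$. The minimizer in (3) satisfies $|Xb-u|_\infty\le m^{-1/2}|b|_{\mathcal I}$, and so

$$|b|_{\mathcal I}+|Xb|_\infty\le\nu(b)\le(1+\kappa^{1/2}+m^{-1/2})|b|_{\mathcal I}+2|Xb|_\infty. \tag{6}$$

## 3 Attaining Gaussian accuracy from small counts

The roughness bound concerns log-risks, and a small count gives no nearly unbiased estimate of its log-risk. This section describes two ways around that obstacle and shows exactly when the first is available.

### 3.1 The product rule and counts of any size

We say that $\rho$ obeys the *product rule* with constant $\Lambda\ge1$ if

$$\rho(uv)\le\Lambda\{|u|_\infty\,\rho(v)+|v|_\infty\,\rho(u)\}\qquad\text{for all }u,v. \tag{7}$$

Inequalities of this form are familiar for Sobolev norms (Moser, 1966). Applying the elementary product rule to each difference $u_iv_i-u_jv_j$ shows that every ICAR structure has $\Lambda=1$, as do total variation and Lipschitz seminorms on any graph. The second-order structure $\rho(u)=|Qu|_2$ on a periodic square lattice has $\Lambda\le7$ (see the Note in the Appendix).

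The rule forces the null space of $\rho$ to be closed under multiplication. It therefore fails for free linear trends. It also fails for the four interactions of Section 2.2, because the square of $\xi_i+\gamma_t$ is not additive in general.

To state the converse we allow $N$ *copies* of a structure, for example one map observed in $N$ years. The confounder is then $(u_1,\dots,u_N)$, with roughness $\rho_N=\{N^{-1}\sum_k\rho(u_k)^2\}^{1/2}$. By Minkowski's inequality, $\rho_N$ obeys (7) with the same constant as $\rho$.

**Theorem 1.**

*(a) Suppose that $\rho$ obeys (7). For all offsets $e$, covariates $X$ and bounds $R$, there is an estimator $\hat\beta$ such that*

$$\inf_\Theta\ \Pr\big\{\nu(\hat\beta-\beta)\le C\sqrt{\log(1/\alpha)}\big\}\ge1-\alpha,$$

*where $C$ depends only on $\Lambda$, $M$ and $p$. Consequently, for every $a$,*

$$\omega(a)/8\ \le\ \ell(a)\ \le\ 2C\sqrt{\log(1/\alpha)}\ \omega(a).$$

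*(b) Conversely, fix $M$ and $\alpha$. Suppose that $\ell(1)\le A\,\omega(1)$ for every number of copies of $\rho$, every $R$, all offsets and every single covariate. Then $\rho$ obeys (7) with $\Lambda=32(1+2A)^2$.*

Neither constant involves the number of areas. A family of latent structures therefore admits Gaussian accuracy uniformly, in the sense of (b), exactly when its product-rule constants are bounded. Part (a) asks for no lower bound on the $e_i$, so almost all the counts may be zero.

The proof of (a) uses the tests between convex sets of Poisson means of Birgé (2007) and Goldenshluger et al. (2015). The product rule is what allows the model to be enlarged to convex sets without losing accuracy. The proof of (b) matches first moments by random signs, as in Robins et al. (2009). Its last step is a quantitative relative of the principle that a function space preserved by one nonlinear map is an algebra (de Leeuw and Katznelson, 1963).

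For point estimation the bound $R$ need not be known. The next result uses the intersection of confidence intervals of Goldenshluger and Nemirovski (1997).

**Corollary 1.** *Let $\rho$ obey (7), let $p=1$ and $|x|_\infty=1$, and write $\omega_R$ for $\omega(1)$ under the bound $R$. There is an estimator, not depending on $R$, such that for every $R$ and every parameter in the corresponding $\Theta$,*

$$|\hat\beta-\beta|\le C\,\omega_R\big\{\log(1/\alpha)+\log(1+\log\omega_R^{-1})\big\}^{1/2}$$

*with probability at least $1-\alpha$. The constant depends only on $\Lambda$ and $M$.*

### 3.2 Cross-products for space-time interactions

Theorem 1(b) shows that the interactions of Section 2.2 cannot be handled uniformly at all count levels. We now show that condition (5) is enough. Let $Z=O/e$ be the crude risks. The estimator is indexed by *comparisons* $q$, each with a weight $c_q\ge0$, a contrast $\Delta_q$ and two statistics $Z_q^+$ and $Z_q^-$.

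In the spatial ICAR model, a comparison is a pair $i<j$, with

$$\Delta_qy=y_i-y_j,\qquad Z_q^+=Z_i,\qquad Z_q^-=Z_j,\qquad c_q=\{W(W+Q/R^2)^{-1}W\}_{ij}.$$

In the spatio-temporal model, a comparison is a rectangle $i<j$, $t<t'$, with

$$\Delta_qy=y_{it}-y_{jt}-y_{it'}+y_{jt'},\qquad Z_q^+=Z_{it}Z_{jt'},\qquad Z_q^-=Z_{jt}Z_{it'}.$$

Given a set of $K$ positive *scales* $s$, its weight is

$$c_q=\frac1K\sum_sF^s_{ij}H^s_{tt'},\qquad F^s=D(D+sL_\xi/R^2)^{-1}D,\qquad H^s=(I_T+L_\gamma/s)^{-1}. \tag{8}$$

A large scale compares distant areas over short lags, and a small scale compares nearby areas over long lags. Let $\eta_{\max}$ and $\eta_{\min}$ be the extreme positive eigenvalues of $L_\gamma$. The *dyadic scales* are $2^{-k}\eta_{\max}$ for $0\le k<K$, where $K=1+\lfloor\log_2(\eta_{\max}/\eta_{\min})\rfloor$. For Types I and III, $K=1$. The positive eigenvalues of $Q_\gamma$ lie in $[4/T^2,4]$, so $K\le1+2\log_2T$ for Types II and IV.

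In both models let $d_q\in\mathbb R^p$ be the contrast $\Delta_q$ of the covariates, and put $\mathcal J=\sum_qc_qd_qd_q'$. Let $\hat\beta$ minimize over $\mathcal B$ the convex function

$$\Gamma(b)=\sum_qc_q\big\{Z_q^+\exp(-d_q'b/2)+Z_q^-\exp(d_q'b/2)\big\}. \tag{9}$$

**Theorem 2.** *Suppose only that the counts are independent and nonnegative, with the means in (1) and variances at most $\phi$ times the means.*

*(a) In the spatial ICAR model, on any map and for any offsets, $\sup_\Theta E\,\nu(\hat\beta-\beta)^2\le C$. The constant depends only on $M$, $p$ and $\phi$.*

*(b) In the spatio-temporal model, on any map and under (5), $\sup_\Theta E|\hat\beta-\beta|_{\mathcal J}^2\le C$ for any set of scales. With the dyadic scales,*

$$\sup_\Theta E\,\nu(\hat\beta-\beta)^2\le CK.$$

*The constant depends only on $M$, $p$, $\phi$, $\kappa$ and the lower bound $m$.*

By Markov's inequality, the interval $a'\hat\beta\pm(CK/\alpha)^{1/2}\omega(a)$ has coverage at least $1-\alpha$, with $K=1$ in case (a). For Poisson counts, Proposition 1 then gives

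$$\omega(a)/8\ \le\ \ell(a)\ \le\ 2(CK/\alpha)^{1/2}\,\omega(a).$$

This determines the optimal length up to constants for Types I and III, and for all four types when $T$ is bounded.

Comparing similar units in pairs is an established device (Honoré and Powell, 2005), and Jochmans (2017) uses cross-products to eliminate two sets of fixed effects. What is new here is the choice of weights. An ICAR smoother is a Markov kernel, so its information is a sum of squared differences with nonnegative coefficients (Fukushima et al., 2011). The weights (8) extend this representation approximately to a Kronecker product, and nonnegative sums of squares are only changed by bounded factors under the log link.

### 3.3 Model fitting and inference

Criterion (9) has only $p$ unknowns, and no latent effect is estimated. For the 70 districts and 14 years analysed by Adin et al. (2023), it has 219,765 terms. The estimator of Theorem 1 is more laborious, as it solves a convex program for each pair of points in a $p$-dimensional net.

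When $\mathcal I$ is invertible, (4) and (6) give $\omega(a)\le(a'\mathcal I^{-1}a)^{1/2}$. This is the posterior standard deviation in the working model with the variance parameter set to $R^2$. That value is the *total* roughness of the confounder, not the roughness per degree of freedom that a mixed model estimates.

For intervals, $R$ must be supplied by the analyst. The bound in Proposition 1 holds even when $u=0$, so apparently smooth data cannot justify a shorter interval, just as in the Gaussian case (Armstrong and Kolesár, 2018).

## 4 Illustration: three designs with rare events

Here $p=1$, the offsets all equal $m$, and $f(z)=z/(1+z)$. In the first two designs, $|x|_\infty=1$ and no area has more than $d$ neighbours, so the eigenvalues of $Q_\xi$ are at most $2d$.

**A single map.** Suppose that the covariate differs between neighbours, in the sense that $x'Q_\xi x\ge cS$. We have $\mathcal I=m\,x'f(Q_\xi/(mR^2))x$. Concavity of $f$ bounds this below, and the choices $u=0$ and $u=x$ in (3) bound it above, giving $\mathcal I\asymp S\min(m,R^{-2})$. Hence, for every $m>0$,

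$$\ell(1)\asymp\min\big\{1,\ (Sm)^{-1/2}+R/\sqrt S\big\}.$$

The effect is consistently estimable exactly when the total expected count diverges and the mean squared difference of the confounder between neighbours is constrained to vanish. The count per area may tend to zero.

**A Type IV interaction.** Let $m\ge1$ and $x'(Q_\gamma\otimes Q_\xi)x\ge cST$. With the single scale $s=4$, formula (15) below and concavity give $\mathcal J\asymp\mathcal I\asymp ST\min(m,R^{-2})$. No logarithm is lost, and

$$\ell(1)\asymp\min\big\{1,\ (STm)^{-1/2}+R/\sqrt{ST}\big\},$$

however rough the spatial and temporal main effects are.

**Area-specific linear trends.** Take $N$ areas observed over a fixed number $T\ge3$ of periods. Within each area let $\rho$ be the Euclidean norm of the second differences in time, and let $R=(Nm)^{-1/2}$. Let $x_{it}=\log\cosh(t/T)$. As $x$ is not linear in $t$, the Gaussian accuracy is of order $(Nm)^{-1/2}$.

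However, confounding trends $\pm t/T$ with random signs have roughness zero and produce the same mean counts as $\beta=1$. Step 1 of Appendix A.4 shows that $\ell(1)\ge1/2$ eventually whenever $Nm^2\to0$. With $m=N^{-3/4}$, the Gaussian model promises consistency and the counts cannot deliver it.

## 5 Discussion

Whether small counts limit what can be learned about a confounded effect depends on the latent structure. For the ICAR structure they do not: the Gaussian information formula gives the optimal accuracy on every map and at every count level. For the usual space-time interactions it does so, up to the factor $K^{1/2}$, once expected counts are bounded away from zero. For a structure that violates the product rule, the formula can be wrong by an unbounded factor.

Two guidelines follow. First, $\mathcal I$ can be computed before any outcome is seen, so a study can be assessed in advance over a range of values of $R$. Second, the choice between unrestricted and smooth main effects matters. A covariate that is additive in space and time has $\mathcal I=0$ in Section 2.2. Inference about it needs a further assumption, such as spatial smoothness of $u$ in each year, which Theorem 1 covers.

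Several points remain open. We have not determined whether the factor $(\log T)^{1/2}$ is ever necessary, nor found the optimal accuracy for interactions when $m\to0$. The converse in Theorem 1 concerns many copies of a structure, so it does not exclude a few global trend terms, which can be placed in $X$. Finally, our constants are conservative and grow exponentially with $M$. No numerical study is reported, and the intervals would need sharper calibration before routine use.

## Appendix

Throughout, $C,C_1,C_2$ denote constants that depend only on the quantities named in the result being proved.

### A.1 Proof of Proposition 1

Take $b$ with $\nu(b)\le1$ and $a'b=\omega(a)$, and let $u$ attain the minimum in (2). Both $(0,0)$ and $(b/2,-u/2)$ belong to $\Theta$. Their log-risks differ by $y=(Xb-u)/2$, where $|y|_\infty\le1/2$ and $|y|_e\le1/2$.

The Kullback–Leibler divergence is $\sum_ie_i\{\exp(y_i)-1-y_i\}\le|y|_e^2\le1/4$. By Pinsker's inequality the total variation distance is below $1/2$. Under $(0,0)$, a valid interval thus contains both $0$ and $\omega(a)/2$ with probability at least $1/2-2\alpha\ge1/4$. ∎

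### A.2 Powers and exponentials

**Lemma 1.** *If a seminorm $\rho$ obeys (7), then for $k\ge1$,*

$$\rho(u^k)\le k\Lambda^{\lceil\log_2k\rceil}|u|_\infty^{k-1}\rho(u). \tag{10}$$

*If also $\rho(\mathbf 1)=0$, then $C^{-1}\rho(u)\le\rho(\exp u)\le C\rho(u)$ whenever $|u|_\infty\le B$, where $C$ depends only on $\Lambda$ and $B$.*

**Proof.** Inequality (10) follows by induction, on applying (7) to $u^{\lceil k/2\rceil}u^{\lfloor k/2\rfloor}$. Its coefficient grows only polynomially in $k$. We may therefore bound $\rho$ term by term in the two series

$$\exp u=\sum_{k\ge0}u^k/k!,\qquad u=B\mathbf 1-\sum_{k\ge1}y^k/k,$$

where $y=\mathbf 1-\exp(u-B\mathbf 1)$. Here $|y|_\infty\le1-\exp(-2B)$ and $\rho(y)=\exp(-B)\rho(\exp u)$. ∎

### A.3 Proof of Theorem 1(a) and Corollary 1

Rescale $\rho$ so that $R=1$, which leaves $\Lambda$ unchanged. Let $\mathcal G$ be a maximal subset of $\mathcal B$ whose points are more than 1 apart in the norm $\nu$. It is finite. By a comparison of volumes, any $\nu$-ball of radius $j+1$ contains at most $(2j+3)^p$ of its points.

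*Step 1: convex hypotheses.* By Lemma 1, choose $C_1$ so that $\rho(\exp y)\le C_1$ whenever $|y|_\infty\le M+1$ and $\rho(y)\le2$. Let $\mathcal V$ be the set of positive vectors $w$ with $|\log w|_\infty\le M+2$ for which some positive $v$ satisfies

$$|\log v|_\infty\le M+1,\qquad\rho(v)\le C_1,\qquad|w-v|_e\le\exp(M+2).$$

The set $\mathcal V$ is compact and convex. So is each set of mean vectors $\mathcal C_g=\{e\exp(Xg)\,w:w\in\mathcal V\}$, for $g\in\mathcal G$.

Given $(\beta,u)\in\Theta$, choose $g_0\in\mathcal G$ with $\nu(\beta-g_0)\le1$. By (2), $X(\beta-g_0)=\tilde u+y$, where $|\tilde u|_\infty$, $\rho(\tilde u)$, $|y|_\infty$ and $|y|_e$ are all at most 1. Taking $v=\exp(u+\tilde u)$ and $w=v\exp y$ shows that the true mean vector lies in $\mathcal C_{g_0}$.

*Step 2: separation.* Let $h(\mu,\tilde\mu)^2=\sum_i(\sqrt{\mu_i}-\sqrt{\tilde\mu_i})^2$. Take $\mu\in\mathcal C_g$ and $\tilde\mu\in\mathcal C_{\tilde g}$, with associated vectors $(w,v)$ and $(\tilde w,\tilde v)$. Then

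$$X(g-\tilde g)=\log(\tilde v/v)+\big\{\log(\mu/\tilde\mu)-\log(w/v)+\log(\tilde w/\tilde v)\big\}.$$

The first term has bounded entries, and bounded roughness by Lemma 1. The entries of $\mu/e$, $\tilde\mu/e$, $w$, $\tilde w$, $v$ and $\tilde v$ are bounded above and away from zero. Hence the term in braces has $|\cdot|_e$-norm at most $C\{1+h(\mu,\tilde\mu)\}$. As $|X(g-\tilde g)|_\infty\le2M$,

$$\nu(g-\tilde g)\le C_2\{1+h(\mu,\tilde\mu)\}. \tag{11}$$

*Step 3: tests.* For each unordered pair $\{g,\tilde g\}$, let $(\mu,\tilde\mu)$ minimize $h$ over $\mathcal C_g\times\mathcal C_{\tilde g}$, and set

$$U=\tfrac12\sum_i\{O_i\log(\tilde\mu_i/\mu_i)-\tilde\mu_i+\mu_i\}.$$

Say that $\tilde g$ beats $g$ if $U\ge0$, and that $g$ beats $\tilde g$ otherwise. Suppose that the true mean is $\zeta\in\mathcal C_g$. First-order optimality of $\mu$ gives $\sum_i(\zeta_i-\mu_i)\{(\tilde\mu_i/\mu_i)^{1/2}-1\}\le0$, so

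$$\log E\exp U=\sum_i\zeta_i\{(\tilde\mu_i/\mu_i)^{1/2}-1\}-\tfrac12\sum_i(\tilde\mu_i-\mu_i)\le-\tfrac12h(\mu,\tilde\mu)^2.$$

The same bound holds for $-U$ when the mean is in $\mathcal C_{\tilde g}$. By (11), a point at distance at least $j\ge2C_2$ from $g_0$ beats $g_0$ with probability at most $\exp\{-j^2/(8C_2^2)\}$.

*Step 4: the estimator.* Let $\tau(g)$ be the largest $\nu$-distance from $g$ to a point that beats it, or zero if there is none. Let $\hat\beta$ minimize $\tau$ over $\mathcal G$. If $\hat\beta\ne g_0$, one of the two beats the other, so $\nu(\hat\beta-g_0)\le\max\{\tau(\hat\beta),\tau(g_0)\}=\tau(g_0)$. For integers $k\ge2C_2$,

$$\Pr\{\tau(g_0)\ge k\}\le\sum_{j\ge k}(2j+3)^p\exp\{-j^2/(8C_2^2)\}.$$

This is at most $\alpha$ once $k\ge C\sqrt{\log(1/\alpha)}$. Since $\nu(g_0-\beta)\le1$, the first assertion follows. The second follows from $|a'b|\le\omega(a)\nu(b)$ and Proposition 1. ∎

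*Proof of Corollary 1.* Allow $R=\infty$, meaning no roughness bound. By (2), $\omega_R$ is continuous and nondecreasing on $(0,\infty]$, with values in $[(1+|x|_e)^{-1},1]$. For each of the finitely many $k\ge0$ for which it exists, let $R_k$ be the largest $R$ with $\omega_R\le2^{-k}$. Let $J_k$ be the interval of Theorem 1(a) for the bound $R_k$ and error probability $\alpha/\{2(k+1)^2\}$. Take $\hat\beta$ in $J_0\cap\dots\cap J_{\hat k}$, where $\hat k$ is the largest index for which this intersection is nonempty.

Given $R$, choose $k$ with $2^{-k-1}<\omega_R\le2^{-k}$. Then $R\le R_j$ for all $j\le k$, so with probability at least $1-\alpha$ the intervals $J_0,\dots,J_k$ all contain $\beta$. On that event $\hat\beta\in J_k$, and the length of $J_k$ has the stated order. ∎

### A.4 Proof of Theorem 1(b)

*Step 1: one nonlinear map preserves roughness.* Fix $u\ne0$ with $|u|_\infty\le1$, and fix $R>\rho(u)$. Use the covariate $x=\log\cosh u$ in each of $N$ copies, with every offset equal to $m=N^{-3/4}$. Compare two distributions of the data. In the first, $\beta=1$ and there is no confounder. In the second, $\beta=0$ and the confounder in each copy is $u$ or $-u$, with independent fair signs. All these parameter values lie in $\Theta$.

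Under both distributions the mean count in cell $i$ is $m\cosh u_i$. Within one copy, the probabilities of no event and of a single event in a given cell are affine in the Poisson means up to $O(m^2)$. Two or more events have probability $O(m^2)$. Here $n$ is fixed. The total variation distance between the two distributions is therefore $O(Nm^2)\to0$.

A valid interval then contains both 0 and 1 with probability at least $1-2\alpha-o(1)$, so $\ell(1)\ge1/2$ for large $N$. By hypothesis, $\nu(1)=1/\omega(1)\le2A$. Average the minimizer in (2) over the copies to obtain $\bar u\in\mathbb R^n$. By convexity,

$$\rho(\bar u)\le2AR,\qquad|x-\bar u|_2\le2A(Nm)^{-1/2}\to0.$$

Letting $N\to\infty$ and then $R\downarrow\rho(u)$ yields

$$\rho(\log\cosh u)\le2A\rho(u)\qquad\text{whenever }|u|_\infty\le1. \tag{12}$$

*Step 2: from (12) to products.* For $\epsilon>0$ let $\|u\|=\rho(u)+\epsilon|u|_\infty$, and put $A_1=1+2A$. Since $0\le\log\cosh z\le|z|$, we have $\|\log\cosh u\|\le A_1\|u\|$ for $|u|_\infty\le1$. A norm on $\mathbb R^n$ obeys (7) with some finite constant; let $\Lambda\ge1$ be the smallest one for $\|\cdot\|$. Define

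$$\Lambda_0=\sup_{u\ne0}\frac{\|u^2\|}{|u|_\infty\|u\|}.$$

If $|u|_\infty=|v|_\infty=1$, the identity $4uv=(u+v)^2-(u-v)^2$ gives $\|uv\|\le\Lambda_0(\|u\|+\|v\|)$. By homogeneity, $\Lambda\le\max(1,\Lambda_0)$.

The product formula $\cosh z=\prod_{j\ge1}(1+a_jz^2)$ has $a_j=4/\{(2j-1)\pi\}^2$ and $\sum_ja_j=1/2$. It shows that, for $|z|\le1$,

$$\log\cosh z=z^2/2+\sum_{k\ge2}b_kz^{2k},\qquad|b_k|\le2^{-k}/k.$$

Scale any $u\ne0$ so that $|u|_\infty=z_0=1/(2\sqrt\Lambda)$. Using (10) and $\lceil\log_22k\rceil\le k$,

$$\frac{\|u^2\|}{z_0\|u\|}\le\frac{2A_1}{z_0}+\frac4{z_0^2}\sum_{k\ge2}\Big(\frac{\Lambda z_0^2}2\Big)^k=4A_1\sqrt\Lambda+\frac27\Lambda.$$

The left side does not depend on the scaling, so the right side bounds $\Lambda_0$. Hence either $\Lambda=1$ or $\sqrt\Lambda\le28A_1/5$. In both cases $\Lambda\le32A_1^2$, and letting $\epsilon\to0$ completes the proof. ∎

### A.5 Proof of Theorem 2

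We treat both models together. In the spatial model, put $w_i=e_i$.

*Step 1: the weights.* By the argument preceding (4), $F^s$ and $H^s$ are symmetric and nonnegative, with row sums $w_i$ and 1 respectively. The matrix defining the spatial weights has the same properties as $F^s$. Therefore, for every cell in area $i$,

$$\sum_{q\text{ containing the cell}}c_q\le w_i. \tag{13}$$

Define $G$ by $y'Gy=\sum_qc_q(\Delta_qy)^2$, so that $\mathcal J=X'GX$. Put $G_0=W-W(W+Q/R^2)^{-1}W$, so that $\mathcal I=X'G_0X$. We claim that, in the order of positive semidefinite matrices,

$$G\preceq G_0\preceq Q/R^2,\qquad\text{and}\qquad G\succeq G_0/(3K)\ \text{ for the dyadic scales.} \tag{14}$$

In the spatial model, the row sums give $G=G_0$, and taking $u=y$ in the variational formula (3) gives $y'G_0y\le y'Qy/R^2$.

In the spatio-temporal model, $G=K^{-1}\sum_s(I_T-H^s)\otimes(D-F^s)$. Let $\lambda$ range over the eigenvalues of $D^{-1/2}L_\xi D^{-1/2}/R^2$, and $\eta$ over those of $L_\gamma$. After multiplication by $W^{-1/2}$ on both sides, the matrices $G$, $G_0$ and $Q/R^2$ have common eigenvectors, with respective eigenvalues

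$$K^{-1}\sum_sf(s\lambda)f(\eta/s),\qquad f(\lambda\eta),\qquad\lambda\eta, \tag{15}$$

where $f(z)=z/(1+z)$. The upper bounds in (14) follow from $f(y)f(z)\le f(yz)\le yz$. Each positive $\eta$ lies in $(s/2,s]$ for some dyadic scale $s$. For that scale, $f(s\lambda)\ge f(\lambda\eta)$ and $f(\eta/s)\ge1/3$, which gives the lower bound.

*Step 2: a variance bound.* For any real coefficients $\psi_q^\pm$,

$$\mathrm{Var}\sum_qc_q(\psi_q^+Z_q^++\psi_q^-Z_q^-)\le C\sum_qc_q\{(\psi_q^+)^2+(\psi_q^-)^2\}. \tag{16}$$

To see this, index the cells by $k$ and $l$, and let $w_k$ be the weight of the area of cell $k$. Then $EZ_k=r_k\le\exp(2M)$ and $\sigma_k^2=\mathrm{Var}\,Z_k\le C/w_k$.

In the spatio-temporal model, two cells in different areas and periods form a diagonal of exactly one rectangle. The sum in (16) is thus $\sum_{k<l}c_{kl}\psi_{kl}Z_kZ_l$ for symmetric arrays $c_{kl}$ and $\psi_{kl}$ with zero diagonal. By independence, its variance is

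$$\sum_k\sigma_k^2\Big(\sum_lc_{kl}\psi_{kl}r_l\Big)^2+\sum_{k<l}c_{kl}^2\psi_{kl}^2\sigma_k^2\sigma_l^2.$$

By the Cauchy–Schwarz inequality and (13), the first sum is at most $C\sum_{k<l}c_{kl}\psi_{kl}^2$. So is the second, because $c_{kl}\sigma_k^2\sigma_l^2\le C/w_l\le C/m$.

In the spatial model the statistic is linear in $Z$. Only a sum of the first kind appears, with $r_l$ replaced by 1, and no lower bound on the offsets is needed.

*Step 3: the gradient.* Let $\theta=X\beta+u$, and let $\log h_q$ be half the sum of $\theta$ over the cells of $q$. In both models,

$$EZ_q^\pm=h_q\exp(\pm\Delta_q\theta/2),\qquad|\log h_q|\le4M.$$

Write $g=\nabla\Gamma(\beta)$. For any $v\in\mathbb R^p$,

$$E\,v'g=-\sum_qc_q(d_q'v)\,h_q\sinh(\Delta_qu/2).$$

Since $|\Delta_qu|\le4M$, the Cauchy–Schwarz inequality and (14) bound its absolute value by $C|v|_{\mathcal J}(u'Gu)^{1/2}\le C|v|_{\mathcal J}$. Together with (16), this gives

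$$E(v'g)^2\le C|v|_{\mathcal J}^2. \tag{17}$$

*Step 4: the curvature.* Let $\hat{\mathcal J}=\sum_qc_q(Z_q^++Z_q^-)d_qd_q'$. On $\mathcal B$, the Hessian of $\Gamma$ is at least $\exp(-2M)\hat{\mathcal J}/4$. Moreover $E\hat{\mathcal J}\succeq2\exp(-4M)\mathcal J$. With $b=\hat\beta-\beta$, the inequality $\Gamma(\hat\beta)\le\Gamma(\beta)$ gives

$$|b|_{\mathcal J}^2\le C\big\{|g'b|+|b'(\hat{\mathcal J}-E\hat{\mathcal J})b|\big\}. \tag{18}$$

We expand $b$ in two bases. Let $v_1,v_2,\dots$ be a $\mathcal J$-orthonormal basis of the range of $\mathcal J$. The null space of $\mathcal J$ is orthogonal to every $d_q$ with $c_q>0$, so it contributes nothing to (18). By Auerbach's lemma, there is also a basis $z_1,\dots,z_p$ with $|Xz_l|_\infty=1$ in which every coordinate of $b$ is at most $|Xb|_\infty\le2M$ in absolute value.

Put $V_{jl}=v_j'(\hat{\mathcal J}-E\hat{\mathcal J})z_l$. As $|d_q'z_l|\le4$, inequality (16) gives $EV_{jl}^2\le C$. From (18),

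$$|b|_{\mathcal J}\le C\Big[\Big\{\sum_j(v_j'g)^2\Big\}^{1/2}+\sum_l\Big(\sum_jV_{jl}^2\Big)^{1/2}\Big].$$

Hence $E|b|_{\mathcal J}^2\le C$ by (17). In the spatial model $\mathcal J=\mathcal I$, and (4) proves (a). In the spatio-temporal model with dyadic scales, $\mathcal I\preceq3K\mathcal J$ by (14), and (6) completes the proof of (b). ∎

**Note (second-order lattices).** On a periodic square lattice let $\rho(u)=|Qu|_2$, and let $\nabla$ and $\nabla^2$ be the first and second differences along one axis. In Fourier coordinates, $|\nabla^2u|_2\le\rho(u)$. Summation by parts and the inequality $|y^3-z^3|\le\frac32(y^2+z^2)|y-z|$ give $|\nabla u|_4^2\le3|u|_\infty\rho(u)$.

Now $Q(uv)$ equals $u\,Qv+v\,Qu$ minus four shifted products $\nabla u\,\nabla v$. By Hölder's inequality, each of these has Euclidean norm at most $\frac32\{|u|_\infty\rho(v)+|v|_\infty\rho(u)\}$. Hence (7) holds with $\Lambda=7$.
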